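\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}^\varepsilon}

\begin{document}

\title[LDP for averaging with resonances]
{LDP for fast and slow processes with multi-frequency averaging and resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

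\subjclass{60F10, 60H10, 70K65}
\keywords{Large deviations, averaging, resonances, action functional, exit time}

\begin{abstract}
We prove the large deviation principle (LDP), as $\e,\gamma\to0$, for the
slow process
$$
dY_t=F(\xi_t,Y_t)dt+\gamma G(\xi_t,Y_t)dW_t,
$$
when the fast process $\xi_t$ rotates on a torus of any dimension with
frequencies $\e^{-1}\omega(Y_t)$. If $\gamma\gg\e^{1/4}$, the rate function
is the Freidlin--Wentzell functional of the averaged equation. If
$\gamma\e^{-1/4}$ has a finite limit, the LDP holds with another rate
function, whose Lagrangian is determined on each resonance by a pendulum.
We find exactly where the two Lagrangians differ, and show that the
difference can change the exponent of the mean exit time.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the large deviation principle (LDP) for the slow
entry of the pair $(\xi_t,Y_t)\in\T^d\times\R^\ell$, $\T=\R/2\pi\Z$, defined by
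\begin{equation}\label{sys}
\begin{aligned}
d\xi_t&=\frac1\e\,\omega(Y_t)dt+f(\xi_t,Y_t)dt+\gamma\sigma(\xi_t,Y_t)dW_t,\\
dY_t&=F(\xi_t,Y_t)dt+\gamma G(\xi_t,Y_t)dW_t .
\end{aligned}
\end{equation}
Here $W$ is a vector Wiener process, $\e\to0$ and $0<\gamma=\gamma(\e)\to0$.
This is the form taken in action-angle variables by a weakly perturbed
integrable system, such as weakly coupled or periodically forced nonlinear
oscillators with friction and noise. Without noise it is the classical
setting of the averaging principle.

Guillin and Liptser \cite{GL} studied the same slow equation, with
$\gamma=\e^{1/2-\kappa}$ and a nondegenerate ergodic diffusion as the fast
process. For $\kappa$ in a subinterval of $(0,1/2)$ they showed that averaging
commutes with large deviations. That is, $Y$ has the Freidlin--Wentzell rate
function
\begin{equation}\label{Jinf}
\sJ_\infty(\phi)=\frac12\int_0^T
\|\dot\phi_t-\mathsf F(\phi_t)\|^2_{\mathsf A^{-1}(\phi_t)}dt,
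\end{equation}
where $\mathsf F$ and $\mathsf A$ are the averages of $F$ and $GG^*$. Their
main tool, the Poisson equation, is not solvable for \eqref{sys}. The frozen
fast motion never mixes, and it is not even ergodic on the resonant surfaces
$$
\{y:\la k,\omega(y)\ra=0\},\qquad k\in\Z^d\setminus\{0\}.
$$
For $d\ge2$ and nondegenerate $\omega$ these surfaces are dense.

We prove the LDP for \eqref{sys} with any number of frequencies and in all
regimes of $\e$ and $\gamma$. On the space and time scale $\sqrt\e$, the system
near a resonance is a pendulum with noise of intensity
$$
\nu_\e=\gamma\e^{-1/4}.
$$
The limit $\nu$ of $\nu_\e$ decides the result.
\begin{itemize}
\item If $\nu=\infty$ (that is, $\kappa>1/4$), the rate function is
\eqref{Jinf}.
\item If $0<\nu<\infty$ ($\kappa=1/4$), the Lagrangian on each resonance, of any
multiplicity, is the long-time deviation rate of the noisy pendulum.
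\item If $\nu=0$ ($\kappa<1/4$), it is the minimal long-time action of the
controlled pendulum.
\end{itemize}
In the last two cases the Lagrangian on a resonance is strictly smaller than
the averaged one, however weak the resonance is, unless certain Fourier
coefficients vanish. Thus, apart from this degenerate case, \emph{averaging
commutes with large deviations if and only if $\gamma\gg\e^{1/4}$}. For
$0<\kappa\le1/4$ the averaged equation still describes typical paths
(Proposition \ref{prop}), but it can overestimate the lifetime of an
equilibrium by an exponentially large factor.

We now turn to earlier work. Large deviations in averaging go back to Freidlin
\cite{F}. For fast motions depending on the slow one, they were obtained by
Veretennikov \cite{V} and Puhalskii \cite{P} (nondegenerate diffusions) and by
Kifer \cite{K} (hyperbolic systems and mixing Markov processes). The moderate
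deviations of \cite{GL} were taken further by Morse and Spiliopoulos \cite{MS}.
All these results rest on mixing of the frozen motion.

For \eqref{sys} without noise, Anosov and Neishtadt showed that averaging holds
for most initial points, while exceptional orbits can be captured into
resonance; see \cite[Ch.~6]{AKN}. For fixed $\gamma$, averaging was proved by
Freidlin and Wentzell \cite{FW}; see also Huang, Kuksin and Piatnitski
\cite{HKP}. Athreya and Freidlin \cite{AF} studied metastability for one degree
of freedom, letting first $\e\to0$ and then $\gamma\to0$. Lingala,
Sri Namachchivaya and Pavlyukevich \cite{LNP} studied the escape from one
resonance zone. In physics, Tennyson \cite{T} and Gerasimov \cite{G} predicted
that streaming along resonances enhances transport and the tails of
distributions. We know of no earlier LDP for \eqref{sys} in the joint limit when
resonances are present.

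Several ideas are borrowed. A division into three regimes appears, for periodic
homogenization, in Freidlin and Sowers \cite{FS}. The pendulum approximation is
classical \cite{AKN}. Local rates were defined by subadditivity by Dupuis and
Ellis \cite{DE} for queues. Working at points of differentiability of a path
follows the blow-up method of Fonseca and M\"uller \cite{FM}; here it removes
any need for estimates uniform over the resonances. The function $\Phi$ in Lemma
\ref{lem-pend} is a version of Ma\~n\'e's action potential. Theorem \ref{th2} is
analogous to the binding of a particle on the line by a weak potential \cite{S}.

Section \ref{sec2} contains the assumptions and the results. Section \ref{sec3}
treats nonresonant averaging and the pendulum. The two theorems are proved in
Sections \ref{sec4} and \ref{sec5}, and the statements on exit times and typical
paths in Section \ref{sec6}. Standard estimates are placed in the Appendix.

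\section{Notations, assumptions and main results}\label{sec2}

We write $\la\cdot,\cdot\ra$, $\|\cdot\|$ and $^*$ for the inner product, the
Euclidean norm and transposition, and put $\|v\|_M^2=\la v,Mv\ra$. The generator
of \eqref{sys} is $\cL$, and $P_{z,y}$ is the law of the solution started at
$(z,y)$. The parameter $\e$ may run along a sequence. Set
$$
A=GG^*,\qquad H(z,y,\alpha)=\la\alpha,F(z,y)\ra+\tfrac12\|\alpha\|^2_{A(z,y)} .
$$
The Fourier coefficients in $z$ of a function $g(z,y)$ are denoted by $g_k(y)$.
In particular $\mathsf F=F_0$ and $\mathsf A=A_0$.

The resonance lattice at $y$ is
$\Lambda_y=\{k\in\Z^d:\la k,\omega(y)\ra=0\}$. Let $r$ be its rank, and let $K$
be an $r\times d$ matrix whose rows form a basis of it. Put
$$
N=K\omega'(y),\qquad \mathcal T_y=\ker N .
$$
For smooth $g$, define the function $g^y$ on $\T^r$ by
$$
g^y(Kz)=\sum_{k\in\Lambda_y}g_k(y)e^{i\la k,z\ra}
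=\lim_{t\to\infty}\frac1t\int_0^tg(z+s\omega(y),y)ds .
$$

The following assumptions are in force throughout.

\medskip
$\mathbf{(A_c)}$ The functions $f,\sigma,F,G,\omega'$ are smooth and bounded,
with bounded derivatives of all orders.

\smallskip
$\mathbf{(A_\omega)}$ The $d\times(1+\ell)$ matrix $(\omega(y),\omega'(y))$ has
rank $d$ for all $y$.

\smallskip
$\mathbf{(A_A)}$ There is $a_0>0$ such that $A^y(\psi)\ge a_0I$ for all $y$ and
$\psi$.

\begin{remark}
Assumption (A$_\omega$) holds if either the frequencies or their ratios are
independent functions of $y$. It implies that $N$ has rank $r$. Indeed, if
$c^*N=0$, then $c^*K$ annihilates both $\omega(y)$ and $\omega'(y)$, so $c=0$.
Assumption (A$_A$) allows $A$ itself to be singular, as it is when noise acts
only on the momenta of oscillators.
\end{remark}

For $\nu\in[0,\infty)$, the \emph{pendulum at $y$} is the following system on
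$\T^r\times\R^\ell$, with control $u$:
\begin{equation}\label{pend}
d\psi_s=Nx_s\,ds,\qquad
dx_s=F^y(\psi_s)ds+A^y(\psi_s)^{1/2}(u_sds+\nu\,dW_s).
\end{equation}
For an initial state $a=(\psi,x)$, an integer $n\ge1$ and a Borel set
$B\subset\R^\ell$, put
$$
\cc_n(a,B)=
\begin{cases}
-\nu^2\log P_a(x_n\in B),\ \text{with } u=0, &\nu>0,\\
\inf\big\{\frac12\int_0^n\|u_s\|^2ds:\ x_n\in B\big\}, &\nu=0 .
\end{cases}
$$
Let $\sB(x)$ and $\sB'(x)$ be the closed balls about $x$ of radii $1$ and $1/2$.
For $v\in\mathcal T_y$ define
\begin{equation}\label{L}
\sL_\nu(y,v)=\lim_{n\to\infty}\frac1n\,\cc_n\big((0,0),\sB(nv)\big),
\qquad
\sL_\infty(y,v)=\frac12\|v-\mathsf F(y)\|^2_{\mathsf A^{-1}(y)} .
\end{equation}
The limit exists by Lemma \ref{lem-pend}, and it does not depend on the choice
of $K$. If $r=0$, the pendulum has constant coefficients and
$\sL_\nu=\sL_\infty$. The function $\sL_\nu$ is Borel, since there are countably
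many lattices and, for each of them, $\cc_n((0,0),\sB(nv))$ is Borel in $(y,v)$.

Let $\phi$ be absolutely continuous. For each $k$, the derivative of
$\la k,\omega(\phi_t)\ra$ vanishes a.e.\ on the zero set of this function. Hence
$\dot\phi_t\in\mathcal T_{\phi_t}$ for a.e.\ $t$, and we may set
$$
\sJ_\nu(\phi)=
\begin{cases}
\int_0^T\sL_\nu(\phi_t,\dot\phi_t)dt,&
\phi_0=y_0,\ d\phi_t=\dot\phi_tdt,\ \dot\phi\in L^2,\\
\infty,&\text{otherwise}.
\end{cases}
$$

\begin{theorem}\label{th1}
Let $\e,\gamma\to0$ and $\gamma\e^{-1/4}\to\nu\in[0,\infty]$. Let the initial
points $(z_\e,y_\e)$ be arbitrary, with $y_\e\to y_0$. Then $Y$ satisfies the
LDP in $\mathbb C_{[0,T]}(\R^\ell)$, with the uniform metric, with speed
$\gamma^2$ and good rate function $\sJ_\nu$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\nu\in[0,\infty)$, $v\in\mathcal T_y$ and
$\alpha=\mathsf A^{-1}(y)(v-\mathsf F(y))$. Then
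$\sL_\nu(y,v)\le\sL_\infty(y,v)$, with equality if and only if
\begin{equation}\label{crit}
H_k(y,\alpha)=0\quad\text{for all }k\in\Lambda_y\setminus\{0\}.
\end{equation}
If \eqref{crit} fails for at least one such pair $(y,v)$, then the LDP holds with
rate function $\sJ_\infty$ if and only if $\gamma^4/\e\to\infty$.
\end{theorem}

We shall also see that, for $\nu<\infty$ and all $\alpha\in\R^\ell$,
\begin{equation}\label{bounds}
\begin{aligned}
\sL_\nu(y,v)&\ge\la\alpha,v\ra-\max_\psi H^y(\psi,\alpha),\\
\sL_0(y,v)&\le\min_\psi\tfrac12\|v-F^y(\psi)\|^2_{A^y(\psi)^{-1}} .
\end{aligned}
\end{equation}
So, for $\nu=0$, a motion along a resonance with locked phase $\psi$ and
velocity $F^y(\psi)\in\mathcal T_y$ costs nothing.

\begin{corollary}\label{cor}
Let $D\ni0$ be a bounded domain with smooth boundary, and let $\tau_D$ be the
exit time of $Y$ from $D$. Suppose that, for some smooth $U$,
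$\la\nabla U(y),F^y(\psi)\ra<0$ for all $y\in\overline D\setminus\{0\}$ and all
$\psi$. If $\gamma\e^{-1/4}\to\nu\in[0,\infty]$, then, uniformly in $z$,
$$
\lim_{\e\to0}\gamma^2\log E_{z,0}\tau_D=V_\nu:=
\inf\{\sJ_\nu(\phi):\ T>0,\ \phi_0=0,\ \phi_T\in\partial D\}.
$$
\end{corollary}

\begin{example}
Let $d=\ell=2$, $\omega=(1,1+y_2)$, $G=I$ and $0<\mu<1$. On the unit disk $D$ let
$F=\big(-y_1(1+\mu\cos(z_2-z_1)),\,-y_2\big)$. Then
$$
V_\infty=1,\qquad 1-\mu\le V_\nu<1\ \ (0<\nu<\infty),\qquad V_0=1-\mu .
$$
Indeed, $\mathsf F=-y$, so $V_\infty=1$, with extremal $(e^t,0)$, $t\le0$. This
extremal lies in the resonance $y_2=0$, and \eqref{crit} fails along it. Hence
$V_\nu<1$ for finite $\nu$. The first bound in \eqref{bounds}, with
$\alpha=2(1-\mu)y$, gives $V_\nu\ge1-\mu$. The second, with $\psi=\pi$, gives
$V_0\le1-\mu$.
\end{example}

Typical paths do not see the threshold $\e^{1/4}$.

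\begin{proposition}\label{prop}
Let $\gamma^2/(\e\log\frac1\e)\to\infty$. Suppose that $(\xi_0,Y_0)$ has a
density bounded by $\e^{-M}$ for some $M$, and that $Y_0\to y_0$ in probability.
Then $Y$ converges in probability, uniformly on $[0,T]$, to the solution of
$\dot y=\mathsf F(y)$ started at $y_0$.
\end{proposition}

\section{Preliminaries}\label{sec3}

\subsection{Nonresonant averaging}
We replace the Poisson equation by an approximate one, valid near one point.

\begin{lemma}\label{lem-cor}
{\rm(i)} Let $g$ be smooth, $y\in\R^\ell$ and $\eta>0$. There is a trigonometric
polynomial $\mathfrak u$ such that, for all $z$ and all $y'$ near $y$,
$$
\big\|g(z,y')+\la\omega(y'),\nabla_z\ra\mathfrak u(z)-g^y(Kz)\big\|\le\eta .
$$
{\rm(ii)} There is a smooth symmetric matrix function $Q(z,y)$ such that
$A+\la\omega,\nabla_z\ra Q\ge\frac{a_0}2I$.
\end{lemma}

\begin{proof}
For (i), take
$\mathfrak u=-\sum g_k(y)e^{i\la k,z\ra}/(i\la k,\omega(y)\ra)$, summed over
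$k\notin\Lambda_y$ in a large ball. For (ii), apply (i) with $g=A$ and
$\eta=a_0/2$ at each $y$, and use a locally finite partition of unity in $y$.
\end{proof}

The next lemma gives a crude cost of moving the slow process.

\begin{lemma}\label{lem-move}
There is $C$ such that, for all $y\in\R^\ell$ and $\Delta,h,\rho>0$,
\begin{multline*}
\varliminf_{\e\to0}\gamma^2\log\inf_{z,\,\|y'-y\|\le\Delta}
P_{z,y'}\Big(\sup_{t\le h}\|Y_t-y\|\le\Delta+\rho,\ \|Y_h-y\|\le\rho\Big)\\
\ge-C(h+\Delta^2/h).
\end{multline*}
\end{lemma}

\begin{proof}
Put $\delta=\rho/3$, $\varrho(y')=(\|y'-y\|^2+\delta^2)^{1/2}$,
$e=\nabla\varrho$ and $b=4(\sup\|F\|+\Delta/h)/a_0$. Let $\widetilde P$
correspond to the control $u=-bG^*e(Y)$, as in Appendix \ref{appA}. Under
$\widetilde P$ the drift of $Y$ is $F-bAe$. It is bounded, so $Y$ stays in a
fixed ball with probability tending to one.

Apply It\^o's formula to $\varrho-\e b\la e,Qe\ra$. With
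$\widetilde P$-probability tending to one, uniformly in the initial point,
$$
\varrho(Y_t)-\varrho(Y_s)\le\delta+
\int_s^t\Big(\sup\|F\|-\frac{a_0b}2\|e(Y_{s'})\|^2\Big)ds',\qquad s\le t\le h .
$$
When $\|Y-y\|\ge\delta$ we have $\|e\|^2\ge1/2$, and the integrand is at most
$-\Delta/h$. If $Y$ has visited the $\delta$-ball about $y$ by time $t$, take $s$
to be the last visit; this gives $\varrho(Y_t)\le3\delta$. Otherwise
$\varrho(Y_t)\le\Delta(1-t/h)+2\delta$. So the event in the lemma has
$\widetilde P$-probability tending to one. Since $\|u\|\le Cb$, the claim follows
from \eqref{tilt}.
\end{proof}

\subsection{The pendulum}
Fix $y$ and $\nu<\infty$. Constants in this subsection may depend on $y$, $\nu$
and $v$. For Lipschitz $g:\R^\ell\to\R$ put
$$
\cV_ng(a)=
\begin{cases}
\nu^2\log E_ae^{g(x_n)/\nu^2},\ \text{with } u=0,&\nu>0,\\
\sup_u\big[g(x_n)-\frac12\int_0^n\|u_s\|^2ds\big],&\nu=0 .
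\end{cases}
$$
Define also
$$
\dd_n(x,x')=\sup\big\{\cc_n(a,\sB'(x')):\ a\in\T^r\times\sB(x)\big\}\ge0 .
$$
By the Markov property, or by concatenation of controls,
\begin{equation}\label{d1}
\dd_{n+m}(x,x'')\le\dd_n(x,x')+\dd_m(x',x'').
\end{equation}
The pendulum, and therefore $\dd_n$, is invariant under shifts of $x$ by vectors
of $\mathcal T_y$. Lemma \ref{lem-B} and concatenation give, with $n_1=n_0+1$,
\begin{align}
\dd_n(x,x')&\le C\big(n+\|x-x'\|^2/n\big),\label{d2}\\
\dd_{n+n_1}(x,x')&\le\cc_n\big((\psi,x),\sB(x')\big)+C
\quad\text{for every }\psi.\label{d3}
\end{align}

\begin{lemma}\label{lem-pend}
For $v\in\mathcal T_y$ the limit $L=\sL_\nu(y,v)$ in \eqref{L} exists. It is
convex in $v$ and equals $\lim_n\dd_n(0,nv)/n$. Moreover, there is a Lipschitz
function $\Phi$ on $\R^\ell$ such that, for all $n$, $a=(\psi,x)$ and $x'$,
\begin{gather}
\cc_n(a,\sB(x'))\ge nL+\Phi(x'-nv)-\Phi(x)-C,\label{pot1}\\
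\cV_n[\Phi(\cdot-nv)](a)\le\Phi(x)-nL+C\log(n+1).\label{pot2}
\end{gather}
\end{lemma}

\begin{proof}
The sequence $\dd_n(0,nv)$ is subadditive. Define
$$
L=\lim_n\dd_n(0,nv)/n=\inf_n\dd_n(0,nv)/n .
$$
By \eqref{d1} and \eqref{d2}, $L$ is midpoint convex and locally bounded in $v$,
hence convex. Put
$$
\Phi_0(x)=\inf_{m\ge1}\big[\dd_m(0,x+mv)-mL\big].
$$
With $j=\lceil\|x\|\rceil+1$ we have
$$
mL\le\dd_{m+j}(0,(m+j)v)\le\dd_m(0,x+mv)+\dd_j(x,jv)\le\dd_m(0,x+mv)+Cj,
$$
so $\Phi_0$ is finite. By \eqref{d1} and shift invariance,
\begin{equation}\label{pot0}
\Phi_0(x'-nv)\le\Phi_0(x)+\dd_n(x,x')-nL .
\end{equation}
Take here $n=\lceil\|x-x''\|\rceil+1$ and $x'=x''+nv$. By \eqref{d2} we get
$|\Phi_0(x)-\Phi_0(x'')|\le C_1(1+\|x-x''\|)$. Thus
$$
\Phi(x)=\inf_{x''}\big[\Phi_0(x'')+C_1\|x-x''\|\big]
$$
is Lipschitz and $|\Phi-\Phi_0|\le C_1$.

Now \eqref{pot0}, with $n+n_1$ in place of $n$, and \eqref{d3} give
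\eqref{pot1}. In particular
$nL-C\le\cc_n((0,0),\sB(nv))\le\dd_n(0,nv)$, so the limit in \eqref{L} exists
and equals $L$.

For $\nu=0$, \eqref{pot2} is immediate from \eqref{pot1}. For $\nu>0$, split the
expectation at $\|x_n-x\|=Rn$. Since $\Phi$ is Lipschitz, \eqref{tail} shows that
for a large fixed $R$ the outer part is at most $e^{(\Phi(x)-nL)/\nu^2}$. Cover
the inner region by $O(n^\ell)$ unit balls and apply \eqref{pot1} to each.
\end{proof}

\section{The proof of Theorem \ref{th1}}\label{sec4}

\subsection{Reduction to a local estimate}
For $y\in\R^\ell$ and $v\in\mathcal T_y$ write $L=\sL_\nu(y,v)$ and
$$
\mathfrak A(h,\eta)=\Big\{\sup_{t\le h}\|Y_t-y-tv\|\le\eta h\Big\}.
$$

\begin{lemma}\label{lem-loc}
There is $C_*=C_*(y,v)$ such that, for every $\eta\in(0,1)$, all sufficiently
small $h$, and then all sufficiently small $\rho$,
\begin{align}
\varlimsup_{\e\to0}\gamma^2\log\sup_{z,y'}P_{z,y'}(\mathfrak A(h,\eta))
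&\le-h(L-C_*\eta),\label{U}\\
\varliminf_{\e\to0}\gamma^2\log\inf_{z,\,\|y'-y\|\le\rho}
P_{z,y'}(\mathfrak A(h,\eta))&\ge-h(L+C_*\eta).\label{Lo}
\end{align}
\end{lemma}

No uniformity in $(y,v)$ is claimed. We first deduce the theorem from the lemma.

By \eqref{tail}, the family $Y$ is exponentially tight. So, by
\cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}, it is enough to show that, for every
continuous $\phi$, the upper and lower limits as $\e\to0$ of
\begin{equation}\label{tube}
\gamma^2\log P\Big(\sup_{t\le T}\|Y_t-\phi_t\|<\delta\Big)
\end{equation}
tend to $-\sJ_\nu(\phi)$ as $\delta\to0$. This is clear if $\phi_0\ne y_0$. For
any partition $(t_i)$ of $[0,T]$, \eqref{tail} and the Markov property bound
these limits, after $\delta\to0$, by
$$
CT-C^{-1}\sum_i\|\phi_{t_{i+1}}-\phi_{t_i}\|^2/(t_{i+1}-t_i).
$$
So we may assume that $\phi$ is absolutely continuous with $\dot\phi\in L^2$. Put
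$l(t)=\sL_\nu(\phi_t,\dot\phi_t)$ and fix $\beta>0$. For a.e.\ $t$ the path is
differentiable at $t$, and Lemma \ref{lem-loc} applies to
$(y,v)=(\phi_t,\dot\phi_t)$.

\emph{Upper bound.} Fix $M$. Let $t$ be such a point and also a Lebesgue point
of $l\wedge M$. Choose $\eta$ with $C_*\eta\le\beta$. For all small $h$,
\eqref{U} holds, and
$$
\sup_{s\le h}\|\phi_{t+s}-y-sv\|\le\eta h/2,\qquad
\int_t^{t+h}(l\wedge M)\le h(l(t)+\beta).
$$
These intervals $[t,t+h]$ form a Vitali cover of almost all of $[0,T]$. Choose
finitely many disjoint ones, with parameters $\eta_i,h_i$, that cover all but
measure $\beta$. If $\delta<\min_i\eta_ih_i/2$, the Markov property and
\eqref{U} bound the upper limit of \eqref{tube} by
$-\int_0^T(l\wedge M)+\beta(M+2T)$. Let $\beta\to0$ and then $M\to\infty$.

\emph{Lower bound.} Fix $\delta$ and assume that $l\in L^1$. We follow $\phi$
through a finite partition of $[0,T]$, requiring $Y$ to be within $\rho$ of
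$\phi$ at the partition points. We say that a step costs $c$ if its probability
is at least $e^{-(c+o(1))/\gamma^2}$, uniformly in its starting point.

Let $t$ be as above and a Lebesgue point of $l$. On $[t,t+(1+\eta)h]$, first use
\eqref{Lo} for time $h$. For small $h$, this leaves $Y$ within
$\Delta=(2+\|v\|)\eta h$ of $\phi_{t+(1+\eta)h}$. Then use Lemma
\ref{lem-move} for time $\eta h$. The total cost is at most
$h(l(t)+C(y,v)\eta)$. Choose $\eta=\eta(t)$ small. Then, for all small $h$ and
then small $\rho$, the cost is at most the integral of $l+\beta$ over the
interval, and $Y$ stays in the $\delta$-tube.

By Vitali's theorem, finitely many disjoint intervals of this kind leave out a
set $E$ with $\int_E(1+\|\dot\phi\|^2)\le\beta$. Split $E$ into finitely many
intervals $[s,t]$ on which $\phi$ oscillates by less than $\delta/4$. On each,
use Lemma \ref{lem-move} with $\Delta=\|\phi_t-\phi_s\|+\rho$. As $\rho\to0$, the
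sum of these costs has limit at most $C\beta$. So the lower limit of
\eqref{tube} is at least $-\int_0^Tl-(T+C)\beta$. Let $\beta\to0$.

\medskip
It remains to prove Lemma \ref{lem-loc}. From now on $y$ and $v$ are fixed, and
constants may depend on them.

\subsection{The case $\nu=\infty$}\label{sec-inf}
Let $\tau$ be the exit time of $Y$ from $\sB(y)$. We show that, for $k\ne0$,
$\vartheta\in\R$ and $h,\eta>0$, uniformly in the initial point,
\begin{equation}\label{super}
\gamma^2\log P\Big(\sup_{t\le h\wedge\tau}
\int_0^t\cos(\la k,\xi_s\ra+\vartheta)ds>\eta\Big)\to-\infty .
\end{equation}
Put $\theta=\la k,\omega\ra$. By (A$_\omega$),
$\theta^2+\|\nabla\theta\|^2\ge c>0$ on $\sB(y)$. Fix $\delta>0$ and let
$w=\delta\gamma^2$. Define $q$ by
$$
q''(\theta)=\frac{w^2}{\theta^2+w^2},\qquad q(0)=q'(0)=0,
$$
so that $|q'|\le\pi w/2$. Consider
$$
\Psi_1=\frac{\e\,\theta}{\theta^2+w^2}\sin(\la k,z\ra+\vartheta),\qquad
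\Psi_2=\frac2{\gamma^2}q(\theta)+
\e q''(\theta)\la\nabla\theta,Q\nabla\theta\ra .
$$
Since $\gamma^4/\e\to\infty$, both $\e w^{-2}$ and $\e\gamma^2w^{-3}$ tend to
zero. Hence, on $\T^d\times\sB(y)$,
$$
\begin{aligned}
\cL\Psi_1&=(1-q''(\theta))\cos(\la k,z\ra+\vartheta)+o(1),\\
\cL\Psi_2&=q''(\theta)\big\la\nabla\theta,(A+\la\omega,\nabla_z\ra Q)
\nabla\theta\big\ra+O(\delta)+o(1).
\end{aligned}
$$
Also $q''(\theta)\|\nabla\theta\|^2\ge cq''(\theta)-w^2$. So, for small $\e$, the
function $\Psi=\Psi_1+\frac2{a_0c}\Psi_2$ satisfies
$$
\cos(\la k,z\ra+\vartheta)\le\cL\Psi+C\delta,\qquad
|\Psi|+\|\nabla\Psi\|\le C\delta .
$$
By It\^o's formula, the integral in \eqref{super} is at most $C\delta(1+h)$ plus
a martingale with quadratic variation at most $C\gamma^2\delta^2h$. By
\eqref{expin}, for small $\delta$ the upper limit in \eqref{super} is at most
$-\eta^2/(C\delta^2h)$. Letting $\delta\to0$ proves \eqref{super}.

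Now let $g$ be smooth, and approximate $g(\cdot,y)$ by trigonometric polynomials.
Outside an event of probability $o(e^{-M/\gamma^2})$ for every $M$,
\begin{equation}\label{avg}
\Big\|\int_0^tg(\xi_s,Y_s)ds-tg_0(y)\Big\|\le
h^2+Ch\sup_{s\le t}\|Y_s-y\|,\qquad t\le h\wedge\tau .
\end{equation}
Take $\alpha=\mathsf A^{-1}(y)(v-\mathsf F(y))$, so that
$L=\la\alpha,v\ra-H_0(y,\alpha)$. The variable
$$
Z=\exp\Big\{\gamma^{-2}\Big(\la\alpha,Y_h-Y_0\ra-
\int_0^hH(\xi_s,Y_s,\alpha)ds\Big)\Big\}
$$
has mean one. For small $h$, on $\mathfrak A(h,\eta)$ and outside the exceptional
event, \eqref{avg} gives $|\gamma^2\log Z-hL|\le C\eta h$. This proves \eqref{U}.

Since $EZ^2\le e^{C/\gamma^2}$, the exceptional event also has vanishing
probability under $Z\,dP$. Under this measure $Y$ has the bounded drift
$F+A\alpha$, whose average at $y$ is $v$. If $\rho\le h^2$, \eqref{avg} gives
$\sup_{t\le h}\|Y_t-y-tv\|\le Ch^2$ with probability tending to one. Together
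with the bound on $Z$, this proves \eqref{Lo}.

\subsection{Comparison with the pendulum}
Let $\nu<\infty$. Take a right inverse $N^+$ of $N$ and put
$$
\chi(y')=y'-y+N^+\big(K\omega(y')-N(y'-y)\big),
$$
where the last term is absent if $r=0$. Then
$$
N\chi(y')=K\omega(y'),\qquad \chi(y')=y'-y+O(\|y'-y\|^2).
$$
In the time $s=t/\sqrt\e$, the system \eqref{sys} is the case $u=0$ of
\begin{equation}\label{resc}
\begin{aligned}
d\xi&=\e^{-1/2}\omega(Y)ds+\sqrt\e\,\big(f\,ds+\sigma(u\,ds+\nu_\e dW)\big),\\
dY&=\sqrt\e\,\big(F\,ds+G(u\,ds+\nu_\e dW)\big).
\end{aligned}
\end{equation}
In this time put $\psi^\e=K\xi$ and $x^\e=\e^{-1/2}\chi(Y)$. With $u=0$, define
$$
\cV^\e_ng(z,y')=\nu_\e^2\log E_{z,y'}e^{g(x^\e_n)/\nu_\e^2}.
$$
The next lemma allows $x_0^\e$ to be unbounded. It therefore also controls all
the other resonances that pass through or near $y$.

\begin{lemma}\label{lem-comp}
For every $n$ and $M$ there is $\rho_0>0$ such that, for all small $\e$,
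$$
\big|\cV^\e_ng(z,y')-\cV_ng\big(Kz,\e^{-1/2}\chi(y')\big)\big|\le1
$$
for all $z$, all $\|y'-y\|\le\rho_0$ and all $M$-Lipschitz $g$.
\end{lemma}

\begin{proof}
Otherwise the inequality fails along a sequence $\e\to0$, $y'\to y$, with $z$ and
$g$ varying too. Let $(\psi_0,x_0)=(Kz,\e^{-1/2}\chi(y'))$, and normalize $g$ by
$g(x_0)=0$.

Truncating $g$ at large fixed levels $\pm R$ changes each of the two values by at
most $1/4$. This follows from \eqref{tail} and Jensen's inequality; for the
deterministic pendulum it holds because nearly optimal controls have bounded
energy. So we may assume that the functions $g$ are uniformly bounded, and it
suffices to show that the two values have a common limit along a subsequence.

Pass to a subsequence along which $g(x_0+\cdot)\to\hat g$ locally uniformly, and
the measures $ds\,\delta_{\psi_0+sNx_0}$ on $[0,n]\times\T^r$ converge weakly to
some $ds\,m_s$. Put
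$$
\hat F(s,\psi)=\int F^y(\psi+\psi')m_s(d\psi'),\qquad
\hat A(s,\psi)=\int A^y(\psi+\psi')m_s(d\psi').
$$
These functions are bounded and Lipschitz in $\psi$, and $\hat A\ge a_0I$.

\emph{Step 1: both systems average to $\hat F,\hat A$.} Let $(\psi,x)$ denote
either $(\psi^\e,x^\e)$ or the pendulum, started at $(\psi_0,x_0)$. Allow any
controls for which $E\int_0^n\|u\|^2ds$ is bounded along the sequence. Put
$$
\tilde x_s=x_s-x_0,\qquad \tilde\psi_s=\psi_s-\psi_0-sNx_0,
$$
with $\tilde\psi$ lifted to $\R^r$. In both cases
$$
d\tilde x=F^\e_sds+G^\e_s(u\,ds+\nu'dW),\qquad
\tilde\psi_s=N\int_0^s\tilde x\,ds'+o(1).
$$
Here $\nu'\to\nu$, the processes $F^\e,G^\e$ are bounded, and $o(1)$ is uniform
in $s$, in probability. For \eqref{resc}, $F^\e=\chi'F+O(\gamma^2)$ and
$G^\e=\chi'G$. Thus $(\tilde\psi,\tilde x)$ is tight. We claim that
\begin{equation}\label{char}
\begin{aligned}
\int_0^s\big(F^\e-\hat F(s',\tilde\psi)\big)ds'&=o(1),\\
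\int_0^s\big(G^\e G^{\e*}-\hat A(s',\tilde\psi)\big)ds'&=o(1).
\end{aligned}
\end{equation}
For \eqref{resc} we have $Y=y+o(1)$, and $\chi'(y)=I$. For a trigonometric
polynomial $\mathfrak u$, It\^o's formula for $\sqrt\e\,\mathfrak u(\xi)$ gives
$\int_0^s\la\omega(Y),\nabla_z\ra\mathfrak u(\xi)ds'=o(1)$. By Lemma
\ref{lem-cor}(i), we may therefore replace $F^\e$ in \eqref{char} by
$$
F^y(\psi_{s'})=F^y(\tilde\psi_{s'}+\psi_0+s'Nx_0).
$$
For the pendulum $F^\e$ already has this form. The first relation in
\eqref{char} now follows from the weak convergence to $ds\,m_s$, which applies
uniformly to $\tilde\psi$ in a compact set of paths. The second is proved in the
same way.

\emph{Step 2: $\nu>0$.} Take $u=0$. By \eqref{char}, every limit point of
$(\tilde\psi,\tilde x)$ solves the martingale problem for
$$
d\hat\psi=N\hat x\,ds,\qquad
d\hat x=\hat F(s,\hat\psi)ds+\nu\hat A(s,\hat\psi)^{1/2}dW,
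$$
started at zero. The coefficients are Lipschitz in space, so the solution is
unique. Hence both values tend to $\nu^2\log Ee^{\hat g(\hat x_n)/\nu^2}$.

\emph{Step 3: $\nu=0$.} Both values have the form
$$
\sup_uE\Big[g(x_n)-\frac12\int_0^n\|u\|^2ds\Big].
$$
For the pendulum this is the definition. For \eqref{resc} it is the
representation of Bou\'e and Dupuis \cite{BD} for bounded functionals of a Wiener
process, the supremum being over adapted controls. We show that both values tend
to $\sup_{\hat x}[\hat g(\hat x_n)-I(\hat x)]$, where $\hat x_0=0$,
$\hat\psi=N\int_0^\cdot\hat x\,ds$ and
$$
I(\hat x)=\frac12\int_0^n
\|\dot{\hat x}-\hat F(s,\hat\psi)\|^2_{\hat A(s,\hat\psi)^{-1}}ds .
$$

Nearly optimal controls have bounded mean energy. For a step function
$\alpha(s)$ we have
$\frac12\|u\|^2\ge\la\alpha,G^\e u\ra-\frac12\|G^{\e*}\alpha\|^2$. So
\eqref{char} gives
$$
\frac12\int_0^n\|u\|^2ds\ge\int_0^n\la\alpha,d\tilde x\ra-
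\int_0^n\Big(\la\alpha,\hat F(s,\tilde\psi)\ra+
\frac12\|\alpha\|^2_{\hat A(s,\tilde\psi)}\Big)ds-o(1).
$$
Pass to a joint limit in law of $\tilde x$ and the energy, and take the supremum
over a countable dense family of step functions. The limiting energy is then
a.s.\ at least $I(\hat x)$. Fatou's lemma gives the upper bound.

Conversely, let $I(\hat x)<\infty$, and put
$\alpha=\hat A^{-1}(\dot{\hat x}-\hat F)\in L^2$, evaluated along $\hat\psi$. Use
the feedback control $u=G^{\e*}\alpha$. Since the integrands in \eqref{char} are
bounded, \eqref{char} remains true with any nonrandom integrable weight. Hence
every limit point solves $\dot\psi=Nx$,
$\dot x=\hat F(s,\psi)+\hat A(s,\psi)\alpha$, whose only solution started at zero
is $(\hat\psi,\hat x)$. The energy is bounded and tends to $I(\hat x)$. This
gives the lower bound.
\end{proof}

\subsection{The case $\nu<\infty$}
Note that $\nu_\e^2\sqrt\e=\gamma^2$.

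\emph{Proof of \eqref{U}.} Take $\Phi$ from Lemma \ref{lem-pend}, and choose $n$
with $C\log(n+1)+1\le\eta n$. Put $\Phi_j=\Phi(x^\e_{jn}-jnv)$. By \eqref{pot2},
shift invariance and Lemma \ref{lem-comp},
$$
E\big[e^{(\Phi_{j+1}-\Phi_j)/\nu_\e^2}\,\big|\,\mathcal F_{jn}\big]
\le e^{-n(L-\eta)/\nu_\e^2}
$$
whenever $\|Y-y\|\le\rho_0$ at the rescaled time $jn$.

Let $h$ be so small that $\mathfrak A(h,\eta)$ implies $\|Y_t-y\|\le\rho_0$ and
$\|\chi(Y_t)-tv\|\le2\eta h$ for $t\le h$. With $m=\lfloor h/(n\sqrt\e)\rfloor$,
iteration gives
$$
E\big[e^{(\Phi_m-\Phi_0)/\nu_\e^2};\,\mathfrak A(h,\eta)\big]
\le e^{-mn(L-\eta)/\nu_\e^2}.
$$
On $\mathfrak A(h,\eta)$ we have $|\Phi_m-\Phi_0|\le C\eta h/\sqrt\e$, where $C$
depends only on the Lipschitz constant of $\Phi$. This yields \eqref{U}.

\emph{Proof of \eqref{Lo}.} Fix $n$ and $c$, and suppose that
$\dd_n(x,x')\le c$ and $x^\e_0\in\sB(x)$. Apply Lemma \ref{lem-comp} to
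$g=-M\operatorname{dist}(\cdot,\sB'(x'))$, for which $\cV_ng\ge-c$. If
$\|Y_0-y\|\le\rho_0$, we get
$$
P(x^\e_n\in\sB(x'))+e^{-M/(2\nu_\e^2)}\ge e^{-(c+1)/\nu_\e^2}.
$$
Take $M$ large, recalling that $\nu_\e$ is bounded, and use \eqref{tail} to bound
the oscillation of $Y$. For small $\e$ we obtain
\begin{equation}\label{block}
P\Big(x^\e_n\in\sB(x'),\ \sup_{t\le n\sqrt\e}\|Y_t-Y_0\|\le\e^{1/8}\Big)
\ge e^{-(c+3)/\nu_\e^2}.
\end{equation}

Now choose $n$ with $\dd_n(0,nv)+3\le n(L+\eta)$, and start with
$\|Y_0-y\|\le\rho$. We apply \eqref{block} repeatedly.
\begin{itemize}
\item First move the center of the ball along the segment from $x_0^\e$ to $0$.
This takes at most $2\rho/\sqrt\e+1$ steps of duration $1$ and length at most
$1$. For each of them $\dd_1\le C$.
\item Then move it from $jnv$ to $(j+1)nv$, $j=0,1,\dots$, in steps of duration
$n$, until the original time exceeds $h$.
\end{itemize}
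The map $\chi$ is a diffeomorphism near $y$. So, if $h$ and $\rho$ are small,
induction along the steps shows that $Y$ stays within $\rho_0$ of $y$ and that
$\|Y_t-y-tv\|\le C(\rho+h^2)+o(1)$. For small $h$ and $\rho\le h^2$, this implies
$\mathfrak A(h,\eta)$. The total cost is at most $C\rho+h(L+\eta)$. This proves
\eqref{Lo}, and with it Lemma \ref{lem-loc} and Theorem \ref{th1}. \qed

\section{The proof of Theorem \ref{th2}}\label{sec5}

Fix $y$ and $\nu<\infty$. Write $L(v)=\sL_\nu(y,v)$ and
$L_\infty(v)=\sL_\infty(y,v)$.

\emph{Step 1: proof of \eqref{bounds}.} For $\nu>0$ the variable
$$
\exp\Big\{\nu^{-2}\Big(\la\alpha,x_n-x_0\ra-
\int_0^nH^y(\psi_s,\alpha)ds\Big)\Big\}
$$
has mean one. For $\nu=0$ we have
$\frac12\|u\|^2\ge\la\alpha,\dot x\ra-H^y(\psi,\alpha)$. In each case the first
bound follows. For the second, note that $(\psi_s,x_s)=(\psi,sv)$ is a controlled
motion when $v\in\mathcal T_y$, and use \eqref{pot1}.

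If \eqref{crit} holds, then $H^y(\cdot,\alpha)$ is constant, and the first bound
gives $L(v)\ge L_\infty(v)$.

\emph{Step 2: reduction to $r\le1$.} Apply Theorem \ref{th1} to the auxiliary
system on $\T^r\times\R^\ell$ with frequencies $y'\mapsto Ny'$, drift
$F^y(\psi)$, noise coefficient $A^y(\psi)^{1/2}$ and $f=\sigma=0$. At the points
of $\mathcal T_y$ its pendulum is \eqref{pend}.

Let $e\in\R^r$. At all points with $Ny'=te$, $t>0$, the auxiliary system has the
same lattice $\Lambda'=\{j\in\Z^r:\la j,e\ra=0\}$ and the same finite Lagrangian
$L'$. On $[0,1]$, the path $tv+(t\wedge\delta)N^+e$ has action
$\delta L'(v+N^+e)+(1-\delta)L'(v)$, and it tends to $tv$ as $\delta\to0$. A rate
function is lower semicontinuous, so
$$
L(v)\le L'(v).
$$
Choosing $e$ with $\Lambda'=\{0\}$ gives $L\le L_\infty$.

If \eqref{crit} fails, there is a primitive $j\in\Z^r$ such that
$H^y(\cdot,\alpha)$ has a nonzero Fourier coefficient on $\Z j\setminus\{0\}$.
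Choose $e$ with $\Lambda'=\Z j$. This reduces the strict inequality to the case
$r=1$.

\emph{Step 3: $r=1$.} Suppose that $V=H^y(\cdot,\alpha)-H_0(y,\alpha)$ is not
identically zero, but $L(v)=L_\infty(v)$. On $\mathcal T_y$ the convex function
$L$ lies below the smooth function $L_\infty$ and touches it at $v$. Hence the
two have the same supporting plane there:
\begin{equation}\label{supp}
\la\alpha,v'\ra-L(v')\le H_0(y,\alpha),\qquad v'\in\mathcal T_y .
\end{equation}
We construct a stationary controlled motion that violates \eqref{supp}.

Put $p=Nx\in\R$, $\mathsf a=NA^yN^*$ and $\mathsf b=N(F^y+A^y\alpha)$. The mean
of $\mathsf b$ is $Nv=0$, so $\mathsf b$ has a periodic primitive
$\mathsf b_1$. Under the feedback control
$u=(A^y)^{1/2}(\alpha+\beta(\psi,p)N^*)$, with a scalar function $\beta$,
\begin{equation}\label{red}
d\psi=p\,ds,\qquad dp=(\mathsf b+\mathsf a\beta)ds+\nu N(A^y)^{1/2}dW .
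\end{equation}
If $b_x=F^y+A^y(\alpha+\beta N^*)$ denotes the drift of $x$, then
\begin{equation}\label{gain}
\la\alpha,b_x\ra-\tfrac12\|u\|^2=H_0(y,\alpha)+V-\tfrac12\mathsf a\beta^2 .
\end{equation}

Take a smooth $m_1>0$, equal to $1$ on $[-1,1]$ and to $e^{-|p|}$ for $|p|\ge2$,
and put $m_R(p)=m_1(p/R)$. Take a smooth $\zeta\ge0$, not identically zero,
supported in $[1,2]$. For small $\delta>0$ and large $R$ define
$$
\begin{aligned}
m(\psi,p)&=m_R(p)-\mathsf b_1(\psi)\frac{m_R'(p)}p
+\delta V(\psi)\frac{\zeta'(p)}p,\\
\jmath(\psi,p)&=\mathsf b(\psi)m_R(p)-\delta V'(\psi)\zeta(p).
\end{aligned}
$$
Then $m_R/2\le m\le2m_R$ and $p\,\partial_\psi m+\partial_p\jmath=0$. Define
$\beta$ by
$$
\jmath=(\mathsf b+\mathsf a\beta)m-\tfrac12\nu^2\mathsf a\,\partial_pm .
$$
The function $\beta$ is smooth and Lipschitz, and
$|\beta|\le C(R^{-1}+\delta I_{\{1\le p\le2\}})$.

By construction, $m$ solves the stationary forward equation for \eqref{red}.
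Since the martingale problem for \eqref{red} is well posed, the normalized $m$ is
an invariant density (Echeverr\'{\i}a's theorem, \cite[Theorem 4.9.17]{EK}). Now
$V$ has mean zero, $\int\zeta'/p\,dp=\int\zeta/p^2\,dp>0$, and
$\int|m_R'/p|\,dp\le C/R$. Therefore
$$
\iint\big(V-\tfrac12\mathsf a\beta^2\big)m\,d\psi\,dp
\ge c\delta-C(\delta^2+R^{-1}),
$$
with $c>0$. Fix $\delta$ and then $R$ so that the right side is positive.

For the stationary solution of \eqref{red}, the ergodic theorem gives a.s.\
limits
$$
v'=\lim_{n\to\infty}\frac{x_n}n,\qquad
c'=\lim_{n\to\infty}\frac1{2n}\int_0^n\|u\|^2ds .
$$
By stationarity $Nv'=\lim p_n/n=0$, so $v'\in\mathcal T_y$. By \eqref{gain},
$E[\la\alpha,v'\ra-c']>H_0(y,\alpha)$. This contradicts \eqref{supp} once we know
that $L(v')\le c'$ a.s.

For $\nu=0$, apply \eqref{pot1} to each trajectory. For $\nu>0$, the transition
probabilities of \eqref{red} are equivalent to Lebesgue measure, by
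\eqref{gauss} and Girsanov's theorem. So the stationary solution is ergodic, and
$v',c'$ are constants. By \eqref{tilt}, there is an initial state $a$ such that,
for every $\eta>0$ and all large $n$,
$$
\cc_n\big(a,\{x:\|x-nv'\|\le\eta n\}\big)\le n(c'+\eta).
$$
Cover this ball by $O(n^\ell)$ unit balls. Then \eqref{pot1} gives
$L(v')\le c'+C\eta$, as required.

\emph{Step 4: the last assertion.} Let \eqref{crit} fail at $(y,v)$ for some $k$.
Take a smooth path from $y_0$ that, near some time, runs in the manifold
$\{K\omega=0\}$ and passes through $y$ with velocity $v$. By continuity,
\eqref{crit} fails along it, for the same $k$, on a time interval. So
$\sJ_\nu<\sJ_\infty$ on this path, for every finite $\nu$.

If $\gamma^4/\e$ does not tend to infinity, then $\nu_\e$ has a finite limit
along a subsequence. By Theorem \ref{th1} and the uniqueness of rate functions,
the LDP with $\sJ_\infty$ fails. The converse is Theorem \ref{th1} with
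$\nu=\infty$. \qed

\section{Exit times and typical paths}\label{sec6}

\begin{proof}[Proof of Corollary \ref{cor}]
We follow the classical argument of Freidlin and Wentzell. Theorem \ref{th1}
holds for all convergent sequences of initial points, so its bounds hold
uniformly over compact sets of them. Since
$\sL_\nu\le\sL_\infty\le C(1+\|v\|^2)$, two points can be joined at a cost of at
most $C$ times their distance.

Fix $\beta>0$, and let $B$ be a sufficiently small closed ball about $0$. Then
the following hold for small $\e$, uniformly for initial points in
$\T^d\times B$:
\begin{equation}\label{exit}
\begin{aligned}
P(\tau_D\le T_1)&\ge e^{-(V_\nu+\beta)/\gamma^2}&&\text{for some }T_1,\\
P(\tau_D\le T)&\le e^{-(V_\nu-\beta)/\gamma^2}&&\text{for each fixed }T .
\end{aligned}
\end{equation}
Lemma \ref{lem-cor}(i) and a partition of unity give a smooth
$\mathfrak u(z,y)$ with $\cL(U+\e\mathfrak u)\le-c<0$ on
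$\T^d\times(D\setminus B)$, for small $\e$. By It\^o's formula and
\eqref{expin}, there is $T_2$ such that $Y$ stays in $D\setminus B$ during a time
$T_2$ with probability at most $e^{-(V_\nu+1)/\gamma^2}$.

So, from any initial point, exit occurs by time $T_1+T_2$ with probability at
least $\frac12e^{-(V_\nu+\beta)/\gamma^2}$. This gives the upper bound.

For the lower bound, let $Y_0=0$ and $j\le\tau_D<j+1$. Either $Y$ stayed in
$D\setminus B$ during $[j-T_2,j]$, or it left $D$ within time $T_2+1$ of its
first visit to $B$ after time $(j-T_2)\vee0$. By \eqref{exit},
$$
P(j\le\tau_D<j+1)\le2e^{-(V_\nu-\beta)/\gamma^2}\qquad\text{for all }j\ge0 .
$$
This gives the lower bound if $V_\nu>0$. If $V_\nu=0$, it follows from
\eqref{tail}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The family $Y$ is tight, and it stays in a fixed ball with probability tending to
one. By Fourier approximation, it suffices to prove that the integrals in
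\eqref{super} tend to zero in probability. Use the notation of Section
\ref{sec-inf}, now with
$$
\sqrt\e+(\e\gamma^2)^{1/3}\ll w\ll\gamma\big/\sqrt{\log(1/\e)} .
$$
Let $\zeta(y)\ge0$ be smooth, compactly supported and equal to one on the ball.
Apply It\^o's formula to $\Psi_1$ and to the second term of $\Psi_2$. This
reduces the claim to
$$
\int_0^TV(\xi_t,Y_t)dt\to0\ \text{ in probability},\qquad
V=\zeta\,q''(\theta)\|\nabla\theta\|_A^2 .
$$

Write $\cL=X_0+\frac{\gamma^2}2\sum_iX_i^2$, where the vector fields $X_i$,
$i\ge1$, are the columns of $(\sigma,G)$. All these fields, including $X_0$,
have divergence bounded uniformly in $\e$. Also
$V=\zeta\sum_i(X_i\theta)X_i(q'(\theta))$ and $|q'|\le\pi w/2$. Let
$\|\cdot\|_2$ be the norm of $L^2(dz\,dy)$, and put
$\|Xg\|_2^2=\sum_{i\ge1}\|X_ig\|_2^2$. For $\lambda>0$, integration by parts
gives
$$
\begin{aligned}
\int g(\cL+\lambda V)g&\le-\frac{\gamma^2}4\|Xg\|_2^2+
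C\lambda w\|g\|_2\|Xg\|_2+C(1+\lambda w)\|g\|_2^2\\
&\le C\big(1+\lambda^2w^2/\gamma^2\big)\|g\|_2^2 .
\end{aligned}
$$
Apply this to the Feynman--Kac solution
$g_t(z,y)=E_{z,y}\big[e^{\lambda\int_0^tV}\zeta(Y_t)\big]$, which is smooth and
decreases rapidly in $y$. The initial density has $L^2$ norm at most
$\e^{-M/2}$. Hence
$$
P\Big(\int_0^TV\,dt>\eta,\ \zeta(Y_T)=1\Big)\le
C\e^{-M/2}\exp\big(-\lambda\eta+C\lambda^2w^2/\gamma^2\big).
$$
With $\lambda=\eta\gamma^2/(2Cw^2)$, the right side tends to zero.
\end{proof}

\appendix

\section{Exponential estimates and change of measure}\label{appA}

Let $M$ be a continuous local martingale with $M_0=0$ and
$\la M\ra_h\le b$. Then (see, for example, \cite[Appendix A]{GL})
\begin{equation}\label{expin}
P\Big(\sup_{t\le h}|M_t|\ge\eta\Big)\le2e^{-\eta^2/(2b)} .
\end{equation}
Let $X$ be an $\R^\ell$-valued process with
$dX=\beta_tdt+\gamma\Gamma_tdW$, where $\beta$ and $\Gamma$ are bounded. Applying
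\eqref{expin} to its entries gives, for all $\gamma,h,R>0$,
\begin{equation}\label{tail}
P\Big(\sup_{t\le h}\|X_t-X_0\|\ge R\Big)\le
2\ell\exp\Big\{-\frac1{\gamma^2}\Big(\frac{R^2}{Ch}-Ch\Big)\Big\}.
\end{equation}

For a bounded adapted control $u$, let $\widetilde P$ be the measure under which
$\widetilde W=W-\gamma^{-1}\int_0^\cdot u\,dt$ is a Wiener process on $[0,h]$.
Then
$$
\gamma^2\log\frac{dP}{d\widetilde P}=
-\frac12\int_0^h\|u\|^2dt-\gamma\int_0^h\la u,d\widetilde W\ra .
$$
By Chebyshev's inequality, for every event $\mathfrak A\in\mathcal F_h$ and all
$c,\eta>0$,
\begin{equation}\label{tilt}
P(\mathfrak A)\ge e^{-(c+\eta)/\gamma^2}
\Big[\widetilde P\Big(\mathfrak A,\ \frac12\int_0^h\|u\|^2dt\le c\Big)
-\frac{\gamma^2h\sup\|u\|^2}{\eta^2}\Big].
\end{equation}
We also use \eqref{tail} and \eqref{tilt} with $\nu$ or $\nu_\e$ in place of
$\gamma$.

\section{Transition costs of the pendulum}

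\begin{lemma}\label{lem-B}
Fix $y$ and $\nu<\infty$. There are $C$ and an integer $n_0$ such that, for all
$a=(\psi,x)$, $a'=(\psi',x')$, $n\ge1$ and Borel $B$,

{\rm 1)} $\cc_1(a,\sB'(x'))\le C(1+\|x-x'\|^2)$;

{\rm 2)} $\cc_{n+n_0}(a,B)\le\cc_n(a',B)+C$ whenever $\|x-x'\|\le2$.
\end{lemma}

\begin{proof}
Let $\nu=0$. Choose $\vartheta\in[0,2\pi)^r$ such that
$\psi+N(x+x')/2+\vartheta=\psi'$ on $\T^r$. The motion
$$
x_s=x+s(x'-x)+6s(1-s)N^+\vartheta
$$
leads from $a$ to $a'$ in unit time, with energy at most $C(1+\|x-x'\|^2)$. Both
claims follow, with $n_0=1$.

Let $\nu>0$. We use the following case of a theorem of Delarue and Menozzi
\cite[Theorem 1.1]{DM}. Consider the system
$$
dx=\beta(q)ds+\Gamma(q)dW,\qquad dq=x\,ds
$$
on $\R^{2\ell}$, with $\beta,\Gamma$ bounded and Lipschitz, and $\Gamma\Gamma^*$
uniformly nonsingular. Its transition density at time $1$ lies between
$C^{-1}e^{-C\Delta^2}$ and $Ce^{-\Delta^2/C}$. Here $\Delta$ is the distance from
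the end point to the position of the noiseless motion at time $1$.

Since $\beta$ is bounded, that position is $(x,q+x)+O(1)$. The pendulum is the
image of such a system under $\psi=Nq \bmod 2\pi$. As $N$ is onto, this map sends
a Gaussian law with a fixed nonsingular covariance to a law whose density is
bounded above and below, uniformly in the mean. So the transition density of the
pendulum satisfies
\begin{equation}\label{gauss}
C_2^{-1}e^{-C_2\|x-x'\|^2}\le p_1(a,a')\le C_2e^{-\|x-x'\|^2/C_2}.
\end{equation}
This gives 1).

Let $a''=(\psi'',x'')$. Chaining the lower bound through unit balls about equally
spaced points gives
$$
p_m(a,a'')\ge c_me^{-2C_2\|x-x''\|^2/m},\qquad c_m>0 .
$$
Fix an integer $m\ge4C_2^2$. If $\|x-x'\|\le2$, the upper bound in \eqref{gauss}
shows that $p_1(a',\cdot)\le Cp_m(a,\cdot)$. The Markov property now gives 2),
with $n_0=m-1$.
\end{proof}

\begin{thebibliography}{99}

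\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov, A.~I. Neishtadt, \emph{Mathematical
Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.

\bibitem{AF} A.~Athreya, M.~Freidlin, Metastability for random perturbations of
nearly-Hamiltonian systems, \emph{Stoch. Dyn.} 8 (2008).

\bibitem{BD} M.~Bou\'e, P.~Dupuis, A variational representation for certain
functionals of Brownian motion, \emph{Ann. Probab.} 26 (1998).

\bibitem{DM} F.~Delarue, S.~Menozzi, Density estimates for a random noise
propagating through a chain of differential equations, \emph{J. Funct. Anal.}
259 (2010).

\bibitem{DZ} A.~Dembo, O.~Zeitouni, \emph{Large Deviations Techniques and
Applications}, 2nd ed., Springer, 1998.

\bibitem{DE} P.~Dupuis, R.~S. Ellis, The large deviation principle for a general
class of queueing systems. I, \emph{Trans. Amer. Math. Soc.} 347 (1995).

\bibitem{EK} S.~N. Ethier, T.~G. Kurtz, \emph{Markov Processes: Characterization
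and Convergence}, Wiley, 1986.

\bibitem{FM} I.~Fonseca, S.~M\"uller, Quasi-convex integrands and lower
semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} 23 (1992).

\bibitem{F} M.~I. Freidlin, The averaging principle and theorems on large
deviations, \emph{Russian Math. Surveys} 33 (1978).

\bibitem{FS} M.~I. Freidlin, R.~B. Sowers, A comparison of homogenization and
large deviations, with applications to wavefront propagation, \emph{Stochastic
Process. Appl.} 82 (1999).

\bibitem{FW} M.~I. Freidlin, A.~D. Wentzell, Averaging principle for stochastic
perturbations of multifrequency systems, \emph{Stoch. Dyn.} 3 (2003).

\bibitem{G} A.~L. Gerasimov, Phase convection and distribution ``tails'' in
periodically driven Brownian motion, \emph{Physica D} 41 (1990).

\bibitem{GL} A.~Guillin, R.~Liptser, MDP for integral functionals of fast and
slow processes with averaging, \emph{Stochastic Process. Appl.} 115 (2005);
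arXiv:math/0304426.

\bibitem{HKP} G.~Huang, S.~Kuksin, A.~Piatnitski, Averaging for stochastic
perturbations of integrable systems, \emph{J. Dynam. Differential Equations}.

\bibitem{K} Yu.~Kifer, Large deviations and adiabatic transitions for dynamical
systems and Markov processes in fully coupled averaging, \emph{Mem. Amer. Math.
Soc.} 201 (2009).

\bibitem{LNP} N.~Lingala, N.~Sri Namachchivaya, I.~Pavlyukevich, Random
perturbations of a periodically driven nonlinear oscillator: escape from a
resonance zone, \emph{Nonlinearity} 30 (2017).

\bibitem{MS} M.~R. Morse, K.~Spiliopoulos, Moderate deviations principle for
systems of slow-fast diffusions, arXiv:1611.05903.

\bibitem{P} A.~A. Puhalskii, On large deviations of coupled diffusions with time
scale separation, \emph{Ann. Probab.} 44 (2016).

\bibitem{S} B.~Simon, The bound state of weakly coupled Schr\"odinger operators
in one and two dimensions, \emph{Ann. Physics} 97 (1976).

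\bibitem{T} J.~Tennyson, Resonance transport in near-integrable systems with many
degrees of freedom, \emph{Physica D} 5 (1982).

\bibitem{V} A.~Yu. Veretennikov, On large deviations in the averaging principle
for SDE's with a ``full dependence'', revisited, \emph{Discrete Contin. Dyn.
Syst. Ser. B} 18 (2013).

\end{thebibliography}

\end{document}
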